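# Outerconfluent Drawing Without Strictness

Claude

*Autonomous unpublished manuscript*

**Abstract.** An outerconfluent drawing places the vertices of a graph on a circle and represents its edges by smooth curves through a crossing-free system of tracks inside the circle. For a given vertex order, such drawings can be found in polynomial time if they are required to be strict, with only one curve per edge. We give a polynomial-time algorithm without this requirement. For triangle-free graphs the order need not be given: we characterize the graphs that have outerconfluent drawings, and recognize them in time $O(nm)$.

## 1 Introduction

In a *confluent drawing*, edges merge into shared tracks and separate again, and adjacency is read off by following smooth curves from vertex to vertex. Dickerson et al. (2005) introduced this style as a way to draw dense graphs without crossings. They gave heuristics for finding such drawings, but their only exact method was exhaustive search. Hui et al. (2007) defined *outerconfluent* drawings, in which the vertices lie on the boundary of a disk that contains the tracks.

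Efficient exact algorithms have been found by restricting the drawing. Tracks that form a tree, with three-way junctions allowed, give the distance-hereditary graphs (Eppstein et al., 2006). Outerconfluent drawings of bipartite graphs in which each color class occupies its own arc give the bipartite permutation graphs (Hui et al., 2007). The closest previous result concerns *strict* drawings, which have only one curve for each edge. Eppstein et al. (2016) find a strict outerconfluent drawing with a prescribed vertex order, when one exists, in quadratic time. Förster et al. (2021) and Eppstein (2024) studied the structure and widths of strict outerconfluent graphs, and the latter paper raises the problem of going beyond the strict case. To our knowledge, no polynomial-time algorithm was known for non-strict outerconfluent drawing, even with a prescribed order.

The strict algorithm reconstructs a unique canonical diagram with linearly many junctions. Without strictness, quadratically many junctions can be necessary (Observation 14). Moreover, when two crossing edges lie in a $K_4$ they can be merged in two ways, and the choice affects which other curves can cross them.

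Our results are these:

- Given a graph and a cyclic order of its vertices, we can decide in polynomial time whether it has an outerconfluent drawing with that order, and construct one if so (Theorem 1).
- A connected triangle-free graph is outerconfluent exactly when its vertices have a cyclic order in which every component left by deleting a closed neighborhood is an interval. With no order given, we can recognize triangle-free outerconfluent graphs, including all bipartite ones, in time $O(nm)$ (Theorem 2).

We use the definition of Eppstein (2024), omitting only the uniqueness of edge curves. In particular, no curve may lead from a vertex back to itself. Some earlier papers instead disregard such curves, or disregard all self-intersecting curves. Theorem 2 holds under each of these conventions, but we prove Theorem 1 only under ours.

The first algorithm dismantles the graph from the boundary inward. Its main operation splits a vertex into two vertices with smaller neighborhoods. We show that a split never destroys drawability, by a surgery similar to the unzipping of train tracks (Penner and Harer, 1992). We then examine a smallest drawing to show that a useful operation is always available, so no backtracking is needed. The second result extends to undirected, possibly non-bipartite graphs the Monge property of paths between terminals on one face of a planar digraph (see Italiano et al., 2017, and for a converse, Chen and Tan, 2025).

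## 2 Definitions

Graphs are finite, undirected and simple, with $n$ vertices and $m$ edges. We write $u\sim v$ for adjacency, and $N(v)$ and $N[v]$ for open and closed neighborhoods.

**Definition.** An *ordered graph* is a graph with a cyclic order on its vertices. The word *neighbor* always refers to adjacency, and *consecutive* to the order. An edge is a *boundary edge* if its endpoints are consecutive, and a *chord* otherwise. Two edges *cross* if their endpoints are distinct and alternate in the order.

**Definition.** An *outerconfluent drawing* of an ordered graph places its vertices, in order, on the boundary of a disk. Inside are finitely many smooth, interior-disjoint curves called *tracks*. They end at vertices or at *junctions*, and the tracks at a junction have a common tangent there. An *edge curve* follows tracks smoothly from a vertex to a vertex without passing through any vertex; it may repeat tracks. Each adjacent pair must be joined by at least one edge curve, and every edge curve must join two distinct adjacent vertices. An ordered graph with such a drawing is *outerconfluent*. An unordered graph is outerconfluent if it has such an order.

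It is easier to work with junctions whose two directions may interleave.

**Definition.** A *diagram* is a plane multigraph in a disk. Its nodes on the boundary are *vertices*, its other nodes are *junctions*, and its edges are *tracks*. The track ends at each junction are partitioned into two *sides*, with no restriction on their cyclic arrangement. A *route* is a walk that passes through no vertex, and that leaves each junction it passes by the side opposite to the one on which it arrived.

A diagram on the vertices of an ordered graph $G$ *respects* $G$ if every route between vertices joins distinct adjacent vertices. It *draws* an edge if some route joins that edge's endpoints.

**Observation 1.** *An ordered graph $G$ is outerconfluent if and only if some diagram respects $G$ and draws all its edges.*

Indeed, a drawing is a diagram. Conversely, replace each junction of a diagram by the traffic circle of Dickerson et al. (2005): a small circle that the tracks of one side enter clockwise and the tracks of the other side leave clockwise.

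Deleting a vertex and its tracks shows that induced subgraphs of outerconfluent graphs are outerconfluent. We may also give a vertex $v$ a *stub*: move all its track ends to one side of a new junction, and connect the other side to $v$ by a single track. This does not change which vertices are joined by routes.

**Observation 2.** *Routes that draw crossing edges share a junction. If routes from $a$ to $b$ and from $c$ to $d$ pass a junction in the same direction, there are routes from $a$ to $d$ and from $c$ to $b$. If they pass it in opposite directions, there are routes from $a$ to $c$ and from $b$ to $d$.*

**Definition.** A diagram is *tidy* if every track and junction lies on a route between vertices, and no route leads from a junction back to itself.

**Lemma 3.** *A diagram that respects $G$ can be made tidy by deletions and contractions, without changing which vertices are joined by routes.*

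*Proof.* Delete everything that is not on a route between vertices. Suppose that a route leads from a junction $j$ back to $j$, and take a shortest such route over all $j$. It is a simple cycle.

It cannot return to the side from which it left. Otherwise we could start at a vertex with a route to the other side of $j$, traverse the cycle, and go back to the same vertex. So the cycle passes through each of its junctions from an arrival side to a departure side. Contract it to one junction, combining the arrival sides into one side and the departure sides into the other. Old routes survive, and new routes lift to old ones by following the cycle. Repeat until the diagram is tidy. ∎

## 3 Drawing with a given order

### 3.1 Splitting a vertex

**Definition.** Let $x$ and $y$ be consecutive. Walk around the circle from $y$, beginning with the step to $x$, and list the neighbors of $y$ other than $x$ as they are encountered. Let $S(x,y)$ be the longest prefix of this list that is contained in $N(x)$.

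**Lemma 4.** *Let $x,y$ be consecutive in an outerconfluent ordered graph, and let $S=S(x,y)$. Then a vertex $p$ can be inserted between $x$ and $y$, with $S\subseteq N(p)\subseteq S\cup\{x\}$, so that the result is outerconfluent.*

*Proof.* If $S$ is empty, let $p$ be isolated. Otherwise let $z$ be the last vertex of $S$. Take a tidy diagram of the graph and give $x,y,z$ stubs; it remains tidy.

Each route from $y$ to $z$ is a simple path that cuts the disk in two. Call the part containing $x$ its *near region*. Choose such a route $Q$ with a minimal near region, and let $j_1,j_2,\dots$ be its junctions in order. Follow a route from $x$ to $z$ until it first meets $Q$, at a junction $j_h$, and call this initial part $P$. The two routes pass $j_h$ in the same direction, since there is no route from $z$ to itself.

At each junction of $P$ or $Q$, call the arrival side the *in-side* and the other the *out-side*. A track end at a junction of $Q$ that lies in the near region is an *entry* if it is on the in-side and an *exit* otherwise.

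*A route that leaves $Q$ by an exit never returns to $Q$.* Consider its first return. If this is on an out-side, we can continue backward along $Q$ and obtain a route from $y$ to itself. If it is on the in-side of the same or an earlier junction, the diagram is not tidy. If it is on the in-side of a later junction, we obtain a route from $y$ to $z$ with a smaller near region.

Let $j_k$ be the first junction of $Q$ with an entry. Then $k\le h$.

*There is a route from $x$ to the in-side of $j_k$.* This is clear if $k=h$. Otherwise the entry lies in the region bounded by $P$, the part of $Q$ before $j_h$, and the boundary arc between $x$ and $y$. Follow a route from $j_k$ backward through the entry toward a vertex. The region has no vertex in its interior, and $x,y$ have stubs, so this route next meets the region's boundary at a junction $i$.

It cannot arrive on the in-side of $i$, because both of its ends could then be extended to $z$. So it arrives on the out-side. By the first claim, $i$ is not on $Q$. Hence $i$ is on $P$, and we can go from $x$ through $i$ to $j_k$.

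Now draw a new route $p,j'_1,\dots,j'_{k-1},j_k$ alongside $Q$ in the near region, ending on the in-side of $j_k$. For each $i<k$, move the exits of $j_i$ to the out-side of $j'_i$, and add a track from the out-side of $j_i$ to the in-side of $j'_i$. These junctions have no entries, so the result is plane. All old routes survive. Identifying $j'_i$ with $j_i$, and $p$ with $y$, maps every new route to an old one. Thus the old adjacencies are unchanged, and every route from $p$ to a vertex ends in $N(y)$.

A route from $p$ leaves the new path either by a moved exit or through $j_k$. In the first case it ends in the near region, and so in $S\cup\{x\}$. In the second case it ends at a common neighbor $t$ of $x$ and $y$. Suppose that some $s\notin N(x)$ precedes $t$ in the list defining $S$. Then $pt$ crosses $ys$, so $p$ is adjacent to $y$ or $s$ by Observation 2. Both are impossible by what we have just shown. Hence $t\in S$.

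Finally, $p$ reaches $z$. For any other $s\in S$, take a route from $y$ to $s$. It passes each junction shared with $Q$ in the direction of $Q$, since there is no route from $y$ to itself. Its last departure from $Q$ is therefore by an exit, and $p$ reaches every exit. ∎

**Definition.** Let $w,x,y$ be three consecutive vertices. Choose
$$L\in\{\emptyset,S(x,w)\},\qquad R\in\{\emptyset,S(x,y)\},$$
with at least one of these sets empty if $w\sim y$. The corresponding *split* of $x$ replaces it by two non-adjacent vertices $\ell,r$, in the order $w,\ell,r,y$, with $N(\ell)=L$ and $N(r)=R$.

**Lemma 5.** *Every split of an outerconfluent ordered graph is outerconfluent.*

*Proof.* Insert $r$ by Lemma 4, or as an isolated vertex if $R$ is empty. If $L$ is empty, insert $\ell$ as an isolated vertex. Otherwise $R$ is empty or $w\not\sim y$, so $r\not\sim w$ and $S(x,w)$ is unchanged. We can therefore insert $\ell$ by Lemma 4. Now delete $x$. ∎

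### 3.2 Finding a reduction

We repeatedly use the fact that $N(u)\subseteq N(v)$ implies $u\not\sim v$.

**Definition.** A vertex $x$ *covers* $y$ if they are consecutive and $N(y)\subsetneq N(x)$. A *peak* is a vertex that no vertex covers. If $x$ covers $y$ and $y\sim z$, the edge $xz$ can be *shifted* to $yz$. An edge is *exposed* if it cannot be shifted at either end.

Repeated shifts take any edge to an exposed edge. Each endpoint moves along an arc of vertices with decreasing neighborhoods, which we call its *trail*. The trail includes the original endpoint.

**Definition.** A vertex $u$ is a *removable twin* of another vertex $v$ if $N(u)=N(v)$ and one of the following holds:

- The vertices $u,v$ are consecutive.
- There is a vertex $a\sim v$ such that $u,a,v$ are consecutive and every vertex of $N(a)$ is adjacent to every vertex of $N(v)$.

**Definition.** A nonempty ordered graph is *irreducible* if all of the following hold:

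1. Every vertex is incident to an exposed chord.
2. No vertex is a removable twin.
3. No peak $x$ has a split in which $L\cup R$ contains the other endpoint of every exposed chord at $x$.

We will show that irreducible graphs have no drawings. Call a side of a junction *outer* if all its tracks lead directly to vertices.

**Lemma 6.** *In a tidy diagram, consider a region bounded by a boundary arc and a path of tracks with at most one junction. If there is a junction in its interior, then some junction in its interior has an outer side.*

*Proof.* Let $i$ be an interior junction. The two sides of $i$ cannot both have routes to the junction on the bounding path, as that junction would have a route to itself. Start at a side with no such route. While the current side has a track to another junction, move to the far side of that junction. This stays in the interior, and by tidiness it stops, necessarily at an outer side. ∎

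For the rest of this subsection, suppose that $G$ is irreducible and outerconfluent. Among diagrams that respect $G$ and draw all its exposed chords, let $D$ have the fewest tracks, and no isolated junctions. The *reach* of a track at a vertex $u$ is the set of vertices at the ends of routes from $u$ that begin with that track.

**Observation 7.** *The diagram $D$ has the following properties.*

1. *It is tidy, and each side of a junction has at least two tracks. No two tracks join the same pair of vertices or sides. No track joins two consecutive vertices.*
2. *The reach of a track at $u$ includes the other endpoint of an exposed chord at $u$. In particular, it is not contained in $N(v)$ for any $v$ covered by $u$. Nor is it contained in the reach of another track at $u$.*

A track that is alone on its side can be contracted. Every other violation lets us apply Lemma 3 or delete a track.

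**Definition.** A *merge* between consecutive vertices $x,y$ is a pair of tracks from $x$ and $y$ to the same side of a junction, which together with the boundary arc $xy$ enclose no other part of $D$. The two tracks have the same reach, called the reach of the merge. A vertex is *spent* if all its tracks belong to merges.

**Lemma 8.** *If consecutive vertices $x,y$ have tracks to the same side of a junction, then there is a merge between them, and neither covers the other.*

*Proof.* Choose such a pair of tracks enclosing a minimal region with the arc $xy$. If the region contained a junction, Lemma 6 would give an outer side inside it. That side would have tracks to both $x$ and $y$, contradicting minimality. Any track inside the region therefore has its ends among $x$, $y$ and the bounding junction. It violates Observation 7(1) or gives a route from a vertex to itself. So the pair is a merge. Its reach lies in $N(x)\cap N(y)$, and the last assertion follows from Observation 7(2). ∎

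**Lemma 9.** *No spent vertex is a peak.*

*Proof.* Suppose that $x$ is a spent peak, with $w,x,y$ consecutive. Suppose that its track $e$ belongs to a merge with $y$. Let $xz$ be an exposed chord with $z$ in the reach of $e$. Then $z\sim y$.

Let $s$ precede $z$ in the list defining $S(x,y)$, and shift $ys$ to an exposed edge $y's'$. We claim:

$$\text{the reach of } e \text{ contains a vertex of the trail of } s. \tag{1}$$

This holds if that trail contains $z$, so assume it does not. Neither trail contains the peak $x$, and the trail of $y$ does not contain its neighbor $z$. Thus $y's'$ crosses $xz$. It is an exposed chord, so it has a route in $D$. This route shares a junction with a route from $x$ through $e$ to $z$, and so $y'$ or $s'$ is in the reach of $e$. That reach lies in $N(y)$, which does not contain $y'$. This proves (1).

By (1), $x\sim s$. Since $s$ was arbitrary, $z\in S(x,y)$. Symmetrically, exposed chords drawn through a merge with $w$ end in $S(x,w)$. As $x$ is spent, this contradicts condition 3 of irreducibility unless $w\sim y$ and $x$ has distinct tracks $e_w,e_y$ in merges with $w$ and $y$.

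In that remaining case, shift $wy$ to an exposed edge. The trails of $w$ and $y$ run away from $x$ in opposite directions. They are disjoint, because the final vertex of the second is adjacent to every vertex of the first and to no vertex of the second. By Observation 7(2) and (1), the reach of $e_y$ contains a vertex $w''$ on the trail of $w$. Likewise the reach of $e_w$ contains a vertex $y''$ on the trail of $y$.

The track $e_w$ leaves $x$ nearer to $w$ than $e_y$ does. Therefore the routes from $x$ through $e_w$ to $y''$, and through $e_y$ to $w''$, share a junction. If they pass it in opposite directions, there is a route from $x$ to itself. If they pass it in the same direction, $w''$ is in the reach of $e_w$, and hence in $N(w)$. Both are impossible. ∎

**Lemma 10.** *No irreducible ordered graph is outerconfluent.*

*Proof.* We continue with $G$ and $D$. Consider a merge between $x$ and $y$, with reach $B$, and let $w,x,y$ be consecutive.

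If $x$ is spent, then $w$ covers it by Lemmas 8 and 9, so there is no merge between $w$ and $x$. In this case $w$ is not spent. Otherwise it would be covered by the next vertex beyond it, and would have no merges and hence no tracks.

Define the *flank* of the merge in the direction of $x$ to be $w$ if $x$ is spent, and $x$ otherwise. Define its other flank symmetrically. Each flank $u$ is unspent and satisfies $B\subseteq N(u)$. By Observation 7(2), no track of $u$ outside this merge has reach contained in $B$. Also, no track belongs to two merges: its vertex would be spent and, by Lemma 8, a peak.

Form a diagram $D'$ as follows. Replace the two tracks of each merge by one track from a new boundary vertex, a *port*, placed between the merge's two vertices. Delete the spent vertices. If a side now has only one track, contract that track into its port.

The diagram $D'$ is tidy, each of its vertices has a track, and each outer side has tracks to at least two distinct vertices. The vertices consecutive with a port are its flanks. Two vertices of $G$ that are consecutive in $D'$ are consecutive in $G$ and have no merge between them. We obtain:

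- **(a)** No route of $D'$ joins a port to one of its flanks $u$, since this would give $u\in B\subseteq N(u)$.
- **(b)** No track of $D'$ joins consecutive vertices, by (a) and Observation 7(1).
- **(c)** No two consecutive vertices of $D'$ have tracks to the same side of a junction. For vertices of $G$ this follows from Lemma 8. For a port and its flank, the flank's track would have reach contained in $B$.

Call a *lid* either a track of $D'$ between two vertices, or an outer side together with its tracks. A lid exists, because from any junction we can find an outer side as in Lemma 6. A lid with $k\ge2$ vertices divides the disk into $k$ sectors. Fix a boundary point that is not a vertex, and call the $k-1$ sectors that do not contain it *inner*. Choose a lid for which the union of the inner sectors is minimal.

No inner sector has a lid inside it. By Lemma 6, none has a junction in its interior. By (b) and (c), each has a vertex in the interior of its boundary arc. The tracks of such a vertex can only lead to the junction of the chosen lid. So the lid is an outer side of a junction $j$, and these tracks end on the other side of $j$. By (c), each inner sector has exactly one such vertex.

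We have found consecutive vertices
$$a_1,v_1,a_2,v_2,\dots,v_{k-1},a_k$$
of $D'$, where $A=\{a_1,\dots,a_k\}$ is the set of vertices of the lid. Each is joined by a route through $j$ to a vertex next to it in this list, so by (a) none is a port. They are therefore consecutive in $G$, with no merges between them. Apart from $a_1$ and $a_k$, each has only one track in $D$, leading to $j$.

If $k=2$, routes from $v_1$ end only at $a_1$ and $a_2$. Then $v_1$ has no exposed chord, contradicting condition 1.

If $k\ge3$, let $C$ be the reach in $D$ of the track at $a_2$. Then $v_1,v_2\in C$, and every vertex of $A$ is adjacent to every vertex of $C$. All exposed edges at $v_1$ or $v_2$, including boundary edges, end in $A$. All exposed edges at $a_2$ end in $C$.

None of $v_1,a_2,v_2$ covers a vertex, since each is adjacent to both vertices consecutive with it. So their edges can be shifted only at the other end. It follows that every neighbor $z$ of $v_1$ or $v_2$ has $N(z)\supseteq N(z')\supseteq C$ for some $z'\in A$. In particular, $N(v_1)=N(v_2)$. Similarly, every neighbor $t$ of $a_2$ has $N(t)\supseteq N(t')$ for some $t'\in C$, so $t$ is adjacent to every such $z$. Thus $v_1$ is a removable twin of $v_2$, contradicting condition 2. ∎

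### 3.3 The algorithm

We maintain an ordered graph $G$ and a multiset $F$ of its edges that remain to be drawn. Initially $F$ contains each edge once. As long as possible, apply the first applicable rule below.

1. Remove a boundary edge from $F$, or delete from $G$ a vertex incident to no edge of $F$.
2. Shift an edge of $F$, leaving $G$ unchanged.
3. If $u$ is a removable twin of $v$, replace each $uz\in F$ by $vz$, and delete $u$.
4. If a peak $x$ has a split with $z\in L\cup R$ for every $xz\in F$, perform it. Replace each $xz\in F$ by one edge, $\ell z$ or $rz$, of the new graph.

Accept if $G$ becomes empty, and reject otherwise.

**Lemma 11.** *The algorithm stops after $O(n+m^2)$ steps, and runs in polynomial time.*

*Proof.* Let $d(v)$ be the degree of $v$ in $F$, and put
$$\Phi=\sum_{uv\in E(G)}d(u)d(v).$$
The size of $F$ never grows, so $\Phi\le 2m^2$. Rules 1 and 3 do not increase $\Phi$.

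When rule 2 or 4 is applied, every $d(v)$ is positive. Rule 2 moves an end of an edge of $F$ to a vertex with a strictly smaller neighborhood, so it decreases $\Phi$. Rule 4 does the same for every such end at $x$. Indeed, $x$ is a peak with no consecutive twin, so $N(x)$ is contained in neither $N(w)$ nor $N(y)$, and therefore $L,R\subsetneq N(x)$.

Rules 2 and 4 are thus applied at most $2m^2$ times, each adding at most one vertex. Every other step removes a vertex or an element of $F$. Each rule can be tested in polynomial time. ∎

**Lemma 12.** *Suppose that a rule transforms $(G,F)$ into $(G',F')$. From a diagram that respects $G'$ and draws $F'$, we can construct one that respects $G$ and draws $F$, adding $O(1)$ tracks.*

*Proof.* For rule 1, add a track along the boundary or an isolated vertex. For rule 4, identify the consecutive vertices $\ell$ and $r$. They are non-adjacent, and their neighborhoods lie in $N(x)$.

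For rule 2, suppose $xz$ was shifted to $yz$. Give $y$ a stub, and connect $x$ to the side of the new junction that faces $y$. This gives $x$ a copy of every route from $y$, which is permitted because $N(y)\subseteq N(x)$. Consecutive twins are restored in the same way.

For the other case of rule 3, with $u,a,v$ consecutive, give $a$ and $v$ stubs and identify the two new junctions. One side of the combined junction consists of the old tracks of $a$, the stub of $v$, and a new track from $u$. The other consists of the old tracks of $v$ and the stub of $a$. Old routes survive, and $u$ has a copy of every route from $v$.

Between two successive visits to this junction, a route follows an old route from $a$ to $v$ or from $v$ to $a$. It therefore always passes the junction in the same direction. One of its ends is consequently in $N(a)$, which contains $u$ and $v$, and the other is in $N(v)$, which contains $a$. These ends are adjacent by the definition of a removable twin. ∎

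**Theorem 1.** *Given a graph and a cyclic order of its vertices, one can decide in polynomial time whether it has an outerconfluent drawing with that order. If it does, a combinatorial description of a drawing with $O(m^2)$ tracks can be constructed in polynomial time.*

*Proof.* If the algorithm accepts, apply Lemma 12 to its steps in reverse, starting from the empty diagram, and then apply Observation 1. Isolated vertices contribute no tracks, so Lemma 11 gives the bounds on size and time.

Conversely, suppose the input is outerconfluent. The rules change $G$ only by deletions and splits, so by Lemma 5 the final graph is outerconfluent. Suppose it is nonempty. Since rules 1 and 2 do not apply, every vertex is incident to an edge of $F$, and every edge of $F$ is an exposed chord. Since rules 3 and 4 do not apply either, the graph is irreducible. This contradicts Lemma 10, so the algorithm accepts. ∎

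## 4 Finding an order for triangle-free graphs

**Definition.** A cyclic order is *admissible* if, whenever two edges cross, each of their four endpoints has a neighbor on the other edge. Equivalently, any two crossing edges are opposite edges of a 4-cycle.

The order of a drawing is admissible by Observation 2. The need for these 4-cycles was already noted by Dickerson et al. (2005). It persists when only simple curves count: follow one edge curve until it first meets the other, and then continue along the other.

**Lemma 13.** *A cyclic order of a connected graph $G$ is admissible if and only if, for every vertex $v$, each component of $G-N[v]$ is an interval.*

*Proof.* Suppose that $ab$ crosses $cd$ and that $a$ has no neighbor in $\{c,d\}$. The component of $G-N[a]$ containing $cd$ avoids both $a$ and $b$, so it is not an interval.

Conversely, suppose that the order is admissible, and let $C$ be a component of $G-N[v]$. Its vertices cut the circle into arcs. Since $C$ is connected, an edge between two different arcs crosses an edge of $C$. Hence a vertex outside $C$ with no neighbor in $C$ lies in the same arc as all its neighbors. This applies to $v$ and to every vertex of every other component of $G-N[v]$. Each of those components has a neighbor in $N(v)$. So all vertices outside $C$ lie in one arc. ∎

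**Theorem 2.** *A triangle-free ordered graph is outerconfluent if and only if its order is admissible. Given a triangle-free graph with at least one edge, one can find such an order, or determine that none exists, in time $O(nm)$.*

*Proof.* We have seen that admissibility is necessary. Given an admissible order, draw the edges as straight segments, with no three through a common interior point. For each crossing pair, name the endpoints so that the edges are $ab$ and $cd$, with $a\sim d$ and $c\sim b$. Make the crossing a junction, with the tracks toward $a,c$ on one side and those toward $b,d$ on the other. Every edge is drawn by its own segment.

Consider a route from a vertex $a$ that follows parts of the directed segments $c_0d_0,\dots,c_kd_k$, where $c_0=a$, and ends at $d_k$. We show by induction on $k$ that $a\sim d_k$. The case $k=0$ is immediate.

For $k>0$, induction gives $a\sim d_i$ for all $i<k$. The last turn gives $c_k\sim d_{k-1}$. So $a$ and $c_k$ have a common neighbor, and as there are no triangles, $a\not\sim c_k$. In particular $a\ne d_k$. If $a=c_k$ we are done.

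Otherwise the route starts strictly on one side of the segment $c_kd_k$. It first meets that segment while heading toward some $d_i$, with $i<k$, strictly on the other side. The edge $ad_i$ then crosses $c_kd_k$. By admissibility $a$ has a neighbor in $\{c_k,d_k\}$, and this must be $d_k$. Thus the diagram respects $G$.

To find an order, treat the connected components separately, and place them on disjoint arcs. Within each, compute the components of $G-N[v]$ for every $v$. This takes time $O(nm)$. Booth and Lueker (1976) give a linear-time algorithm that finds a cyclic order in which every set of a given family is an interval, or reports that none exists. By Lemma 13, applying it to these sets completes the test. ∎

The two sides of each junction in this construction are contiguous, so the segments can be bent to be tangent there without using traffic circles. Each edge then has a simple curve. This is why Theorem 2 holds under all the conventions mentioned in the introduction.

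**Observation 14.** *Some outerconfluent ordered graphs need $\Omega(n^2)$ junctions.*

*Proof.* Use the order $a_1,\dots,a_h,b_{2h},\dots,b_1$, with $a_i\sim b_j$ exactly when $i\le j\le i+h$. This bipartite graph is outerconfluent by Theorem 2. For $i<i'$, routes from $a_i$ to $b_{i+h}$ and from $a_{i'}$ to $b_{i'}$ pass some junction in the same direction. The vertices reachable from its arrival side include $a_i$ and $a_{i'}$. They are all adjacent to $b_{i+h}$ and $b_{i'}$, so they lie among $a_i,\dots,a_{i'}$. The junction therefore determines the pair $(i,i')$, and there are at least $\binom h2$ junctions. ∎

## 5 Discussion

We have shown that outerconfluent drawing with a prescribed order remains tractable without strictness. We have not settled the recognition problem for graphs with triangles when no order is given. Lemma 13 applies to these graphs too, so the admissible orders of a connected graph can be represented by a PQ-tree, and Theorem 1 tests any one of them. This gives a polynomial-time algorithm whenever there are only polynomially many admissible orders. What remains is to choose among exponentially many.

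The proof of Theorem 1 uses the absence of curves from a vertex to itself, most importantly in Lemma 4. We do not know whether the theorem holds when such curves are permitted and ignored.

Finally, our drawings have $O(m^2)$ tracks, whereas Observation 14 gives a lower bound of only $\Omega(n^2)$. It would be useful to know whether $O(n^2)$ tracks always suffice, and whether they can be found in quadratic time.
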